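\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\fin}{\hfill$\diamond$\medskip}

\begin{document}

\title{{\bf The Dyson-Ising Ferromagnet in a Decaying Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract:}
\end{center}
We consider Ising ferromagnets on $\Z^d$, $d\ge1$, with couplings
$|x-y|^{-\alpha}$, $\alpha>d$, in a positive field $H|x|^{-\delta}$. We prove
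that the Gibbs measure is unique at every temperature when
$\delta<\min(\alpha-d,1)$, as conjectured by Affonso, Bissacot, Endo and Handa.
When $\delta>\min(\alpha-d,1)$, coexistence was known at low temperature, and
we extend it to all temperatures below the zero-field critical one. On the
critical line $\delta=\alpha-d<1$ we find the exact critical amplitude: it is
the spontaneous magnetisation times the sharp constant of a fractional Hardy
inequality. The proofs rest on a quantitative form, valid at all scales, of the
screening of boundary conditions by an annulus.

\section{Introduction}

This paper is about the effect of a positive field which vanishes at infinity
on Ising ferromagnets with polynomially decaying pair interactions, the
{\em Dyson-Ising models}. A homogeneous field destroys their phase transition,
by the Lee-Yang theorem, and a summable field does not. In between, a field
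$H|x|^{-\delta}$ rewards a $+$-droplet of radius $r$ with an energy of order
$r^{d-\delta}$. Couplings $|x-y|^{-\alpha}$ make it pay $r^{2d-\alpha}$ if
$\alpha<d+1$, and $r^{d-1}$ if $\alpha>d+1$. One thus expects the borderline to
be $\delta=\min(\alpha-d,1)$.

For nearest-neighbour interactions, where the borderline is $\delta=1$, this
was confirmed at low temperature by Bissacot, Cassandro, Cioletti and Presutti
\cite{BCCP}, and the uniqueness part was extended to all temperatures in
\cite{CV}. For long-range interactions, contour methods have given the
coexistence part at low temperature; see \cite{BEEKR,ABCW} for $d=1$, and
Affonso, Bissacot, Endo and Handa \cite{ABEH} for $d\ge2$. The latter authors
conjecture that their region is sharp, i.e.\ that a more slowly decaying field
forces uniqueness. To our knowledge this has remained open in every dimension.
Here we prove the conjecture. We also obtain the whole diagram for all
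$\beta>\beta_c$, and we compute the critical amplitude when $\alpha<d+1$.

Our argument resembles the mechanism by which van Enter and Le Ny \cite{ELN}
showed that decimated Dyson measures are non-Gibbsian. A wide annulus carrying
a field imposes its own phase on the region it surrounds, and the direct action
of the spins beyond it is controlled by an energy estimate. In \cite{ELN} the
field in the annulus is of order one, so that Lee-Yang uniqueness applies and
the direct action can be made negligible. In our problem the two effects can be
of the same order. We prove an inequality
which compares them, and we use it on all annuli at once.

Section 2 contains the notation, the results we quote and the models. In
Section 3 we state the theorems, and prove first uniqueness and then
coexistence. Section 4 lists some by-products and the borderline cases that we
leave open.

\section{Ferromagnetic Measures, Background and Notation}

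\subsection{Specifications and Extremal Measures}

Let $\Omega=\{-1,+1\}^{\Z^d}$ and $J_{xy}=J(x-y)$, where $J\ge0$ is even and
summable, $J(0)=0$, and $J>0$ on the unit vectors. We write $|x|$ for the
Euclidean norm and $\si_X=\prod_{x\in X}\si_x$. For a finite set $U$ and
$g\in\R^U$, put
$$
Z_U(g)=\sum_{\si\in\{-1,+1\}^U}
\exp\Big(\beta\sum_{\{x,y\}\subset U}J_{xy}\si_x\si_y
+\beta\sum_{x\in U}g_x\si_x\Big),
$$
and let $\av{\cdot}_{U,g}$ be the corresponding expectation. A {\em field} is a
bounded family $h=(h_x)_{x\in\Z^d}$ with $h_x\ge0$. The kernel
$\gamma^h_\La(\cdot|\xi)$ is $\av{\cdot}_{\La,g}$ with
$g_x=h_x+\sum_{y\notin\La}J_{xy}\xi_y$, and Gibbs measures are the measures
consistent with these kernels.

We use the FKG and Griffiths inequalities freely. We also use the {\em energy
estimate}: if two Hamiltonians differ everywhere by at most $\Delta$, then the
probabilities they give to any event differ by a factor at most
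$e^{2\beta\Delta}$. This is the basis of the equivalence of boundary conditions
in \cite{BLP,ELN}.

\begin{proposition}\label{basic}:
\begin{enumerate}
\item The monotone limits
$\mu_h^\pm=\lim_{\La\uparrow\Z^d}\gamma^h_\La(\cdot|\pm)$ are Gibbs measures.
There is a unique Gibbs measure iff $\mu_h^+[\si_x]=\mu_h^-[\si_x]$ for all
$x$. This property is not affected by a summable change of the field.
\item The zero-field measures $\mu^\pm$ are translation-invariant and ergodic.
Put $m=m(\beta)=\mu^+[\si_0]$ and $\beta_c=\inf\{\beta:m(\beta)>0\}$. In a
homogeneous field $t$, $\mu^+_t[\si_0]\to m$ as $t\downarrow0$.
\item The function $m$ is continuous on $(\beta_c,\infty)$.
\end{enumerate}
\end{proposition}

\pf{Proofs} Items 1 and 2 are classical \cite{FV,Geo}. Item 3 is due to Raoufi
\cite{Rao}, who proves it for all summable, irreducible, invariant
ferromagnetic couplings on amenable transitive graphs. \fin

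\subsection{Two Inequalities of Lebowitz}

\begin{proposition}\label{leb}:
\begin{enumerate}
\item Let $\av{\cdot}$ and $\av{\cdot}'$ be given, on a finite set, by the
weights $\exp\sum_XK_X\si_X$ and $\exp\sum_XK'_X\si_X$, with $|K'_X|\le K_X$
for all $X$. Then for all $A,B$,
$$
\av{\si_A}-\av{\si_A}'\ \ge\
\big|\av{\si_B}\av{\si_A\si_B}'-\av{\si_B}'\av{\si_A\si_B}\big| .
$$
\item For $h,g\ge0$, the sum $\av{\si_x}_{U,h+g}+\av{\si_x}_{U,h-g}$ is
non-increasing in $g$.
\end{enumerate}
\end{proposition}

\pf{Proofs} Item 1 is from \cite{Leb77}. Item 2 is from \cite{Leb74}, and we
recall the argument. Take independent samples of the two measures, and let $S$
be the set where they agree. A tilde will indicate inverse temperature $2\beta$.
The law of $S$ is proportional to $\tilde Z_S(h)\tilde Z_{U\setminus S}(g)$, and
our sum is the mean of $2\cdot{\bf 1}_{x\in S}\av{\si_x}^{\sim}_{S,h}$. By the
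Griffiths inequalities this function of $S$ is increasing, the law of $S$
satisfies the FKG lattice condition, and increasing $g$ multiplies that law by
a decreasing function of $S$. The FKG inequality concludes. \fin

\noindent{\bf Remark 1:} Exchange $h$ and $g$ in item 2, and take
$g_x=\sum_{y\notin\La}J_{xy}$. This shows that
$\gamma^h_\La(\si_x|+)-\gamma^h_\La(\si_x|-)$ is non-increasing in $h$. So
uniqueness for one field implies uniqueness for every larger field. In
particular it holds for all fields when $m(\beta)=0$.

\subsection{Dyson-Ising Models and their Boundary Energy}

\begin{definition}[Dyson-Ising model]:
$J$ is a Dyson-Ising interaction with decay parameter $\alpha>d$ if
$J(z)|z|^\alpha$ is bounded above and below by positive constants for $z\ne0$.
We include the nearest-neighbour interaction as the case $\alpha=\infty$. We
write $s=\alpha-d$ and $\bar s=\min(s,1)$.
\end{definition}

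Here $\beta_c<\infty$ exactly when $d\ge2$, or $d=1$ and $\alpha\le2$
\cite{Dys,FrS,Geo}. For $r\ge1$ let
\begin{equation}\label{b}
b(r)=\sum_zJ(z)\min\Big(1,\frac{|z|}r\Big)\ \asymp\
\begin{cases}r^{-s}&\text{if }s<1,\\ r^{-1}\log(2r)&\text{if }s=1,\\
r^{-1}&\text{if }s>1.\end{cases}
\end{equation}
Then $b(r)$ is non-increasing and $rb(r)$ is non-decreasing. For integer $r$ put
$$
\La_r=(-r,r]^d\cap\Z^d,\qquad a_r=|\La_r|\,b(r).
$$
The total coupling between $\La_r$ and its complement is of order $a_r$. Unless
stated otherwise, $c$ and $C$ are positive constants which depend only on $d$
and $J$. By (\ref{b}), for each fixed $\theta\in(0,2]$,
\begin{equation}\label{scale}
b(\theta r)\ge c\,\theta^{-\bar s}\,b(r)\quad\text{for all large }r .
\end{equation}

\section{Phase Diagram in a Decaying Field}

\subsection{Set-up: the Critical Profile}

Our first theorem says that $b(|x|)$ is the critical size of a field.

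\begin{theorem}\label{thm1}:
Let $J$ be a Dyson-Ising interaction.
\begin{enumerate}
\item There is $H_+<\infty$ such that, if $h_x\ge H_+b(|x|)$ for all large $|x|$,
the Gibbs measure is unique at every $\beta>0$.
\item Assume $\bar s<d$, i.e.\ $d\ge2$ or $\alpha<2$. For every
$\beta>\beta_c$ there is $H_-(\beta)>0$ such that, if
$h_x\le H_-(\beta)\,b(|x|)$ for all large $|x|$, then $\mu_h^-\ne\mu_h^+$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}:
Let $h_x=H|x|^{-\delta}$ for $x\neq0$ and $h_0=H$, with $H,\delta>0$.
\begin{enumerate}
\item If $\delta<\bar s$, the Gibbs measure is unique for all $\beta$ and $H$.
\item If $\delta>\bar s$, then $\mu_h^-\ne\mu_h^+$ for all $\beta>\beta_c$ and
all $H$. The same is true if $\delta=1$, $\alpha=d+1$ and $d\ge2$.
\item If $\delta=\bar s$, $\alpha\ne d+1$ and $\beta>\beta_c$, there is
$H_c(\beta)\in(0,\infty)$ such that $\mu_h^-\ne\mu_h^+$ for $H<H_c(\beta)$ and
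the Gibbs measure is unique for $H>H_c(\beta)$.
\end{enumerate}
\end{corollary}

This follows from Theorem \ref{thm1}, (\ref{b}) and Remark 1. (In item 2 with
$d=1$ and $\alpha=2$, the field is summable.) Item 1 is the conjecture of
\cite{ABEH}.

For $0<s<1$, with $\mathbb B$ the unit ball of $\R^d$, define
\begin{equation}\label{kappa}
\kappa=\frac{\int_{\mathbb B}\int_{\mathbb B^c}|v-w|^{-\alpha}\,dw\,dv}
{\int_{\mathbb B}|v|^{-s}\,dv}.
\end{equation}
Up to normalisation, this is the sharp constant of the $L^1$ fractional Hardy
inequality of Frank and Seiringer \cite{FS}.

\begin{theorem}\label{thm2}:
Let $J(z)=|z|^{-\alpha}$ with $d<\alpha<d+1$, and let $\delta=\alpha-d$. For
every $\beta>\beta_c$,
$$
H_c(\beta)=\kappa\,m(\beta).
$$
For the Dyson chain, $d=1$, this reads
$H_c(\beta)=2^{2-\alpha}\,m(\beta)/(\alpha-1)$.
\end{theorem}

\pf{Sketch of Proof}
A $-$-boundary condition acts through the random cluster attached to it. We
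show that the total field on the part of this cluster inside a ball is, on
average, at most the coupling of the ball to the part outside (Lemma
\ref{screen}). In a strong field, the density of the cluster would then have to
grow from each annulus to the next larger one. Being bounded, it vanishes.

In a weak field we pass the $-$-phase inwards, from each annulus to the next
smaller one (Lemma \ref{transport}). By the energy estimate, a density $u$ of
wrong spins outside $\La_r$ is worth an energy of order $ua_r$. A density $u$ of
wrong spins inside costs at least of order $u^{1-\bar s/d}a_r$, which is much
more for small $u$. Errors therefore do not accumulate. The complete proofs
fill the rest of this section.

\subsection{Uniqueness at All Temperatures}

By Proposition \ref{basic} we may assume here that $h_x>0$ for all $x$. For a
finite set $A$ and $x\in A$, put $m_A(x)=\gamma_A^h(\si_x|+)\in[0,1]$.

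\begin{lemma}[Screening]\label{screen}:
There is a function $p:\Z^d\to[0,1]$ such that, for every finite $A$,
\begin{equation}\label{key}
\sum_{x\in A}h_x\,p(x)\ \le\ \sum_{x\in A}\sum_{y\notin A}J_{xy}\,m_A(x)\,p(y),
\end{equation}
and such that $p\equiv0$ implies uniqueness of the Gibbs measure.
\end{lemma}

\pf{Proof of Lemma \ref{screen}}
Take a finite $\La\supset A$ and freeze the spins outside $\La$ to $-1$. We use
the Edwards-Sokal coupling \cite{ES}. A spin configuration $\si$ and a finite
set $\omega$ of open bonds $\{x,y\}$ meeting $\La$ get the weight
$$
\exp\Big(\beta\sum_{x\in\La}h_x\si_x\Big)
\prod_{\{x,y\}\in\omega}\big(e^{2\beta J_{xy}}-1\big){\bf 1}_{\si_x=\si_y}.
$$
The spin marginal is $\gamma_\La^h(\cdot|-)$. Let $\mathcal C\supset\La^c$ be
the set of sites joined to $\La^c$ by open bonds, and let
$p_\La(x)=\Prob(x\in\mathcal C)$. Let $\mathcal C_0\supset\La^c$ be the set of
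sites joined to $\La^c$ by an open path avoiding $A$.

Condition on $\mathcal C_0$ and put $U=\La\setminus\mathcal C_0\supset A$. The
spins in $\mathcal C_0$ equal $-1$. The bonds between $\mathcal C_0$ and
$U\setminus A$ are closed, and closed bonds have weight one. The spins in $U$,
the bonds inside $U$ and the bonds between $A$ and $\mathcal C_0$ are subject to
no further constraint. They thus form the Edwards-Sokal coupling of
$\av{\cdot}_{U,h-g}$, where
$$
g_x={\bf 1}_{x\in A}\sum_{y\in\mathcal C_0}J_{xy}.
$$
Now reverse all the spins of $\mathcal C$, frozen or not, and keep the bonds.
This is a bijection onto the configurations of the coupling of
$\av{\cdot}_{U,h+g}$, and it multiplies the weight by
$\exp(2\beta\sum_{x\in\mathcal C\cap U}h_x)$. Hence
$$
\E\Big[\exp\Big(2\beta\sum_{x\in\mathcal C\cap U}h_x\Big)\,\Big|\,\mathcal C_0\Big]
=\frac{Z_U(h+g)}{Z_U(h-g)}
=\exp\Big(\beta\int_{-1}^1\sum_{x\in A}g_x\av{\si_x}_{U,h+tg}\,dt\Big).
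$$
Raising $t$ to $1$ and freezing $U\setminus A$ to $+1$ shows that
$\av{\si_x}_{U,h+tg}\le m_A(x)$. By Jensen's inequality,
$$
\E\Big[\sum_{x\in\mathcal C\cap A}h_x\,\Big|\,\mathcal C_0\Big]
\le\sum_{x\in A}g_x\,m_A(x).
$$
Since $\mathcal C_0\subset\mathcal C\setminus A$, taking expectations gives
(\ref{key}) for $p_\La$. Let $p$ be a pointwise limit of $p_\La$ along some
sequence $\La\uparrow\Z^d$. It satisfies (\ref{key}) by dominated convergence.

Suppose that $p\equiv0$. By Griffiths, $\av{\si_x}_{V,h}$ increases with $V$, to
a limit $f_x$. Given $\mathcal C$, the other spins have the law
$\av{\cdot}_{\La\setminus\mathcal C,h}$. So for every finite $V\ni x$,
$$
\gamma^h_\La(\si_x|-)\ge\av{\si_x}_{V,h}-2\sum_{y\in V}p_\La(y),
$$
and therefore $\mu_h^-[\si_x]\ge f_x$. On the other hand, Proposition
\ref{leb}.2 gives $\mu_h^+[\si_x]+\mu_h^-[\si_x]\le2f_x$. Thus
$\mu_h^+[\si_x]\le\mu_h^-[\si_x]$ for all $x$, which is uniqueness. \fin

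\pf{Proof of Theorem \ref{thm1}.1}
Fix $q\in(d-\bar s,d)$, let $B_t=\{x\in\Z^d:|x|<t\}$, and define
$$
Q(y)=|y|^q\int_1^{|y|}q\,t^{-q-1}\sum_{x\in B_t}J_{xy}\,m_{B_t}(x)\,dt .
$$
Bounding $m_{B_t}$ by $1$ gives
\begin{equation}\label{Q}
Q(y)\le\bar Q(y):=\sum_{|x|<|y|}J_{xy}
\Big(\frac{|y|^q}{\max(|x|,1)^q}-1\Big)\le C_q\,b(|y|).
\end{equation}
Indeed, since $q<d$, the terms with $|x|\le|y|/2$ add up to $O(|y|^{-s})$ (they
vanish for large $|y|$ if $\alpha=\infty$). In the other terms the bracket is
$O(\min(1,|x-y|/|y|))$.

Apply (\ref{key}) to $A=B_t$, multiply by $q\,t^{-q-1}$ and integrate over
$t\ge t_0\ge1$. We get
$$
\sum_x\frac{h_x\,p(x)}{\max(|x|,t_0)^q}\ \le\
\sum_{|y|\ge t_0}\frac{Q(y)\,p(y)}{|y|^q}.
$$
The right-hand side is finite, by (\ref{Q}) and $q>d-\bar s$. If $Q(y)<h_y$ for
all $|y|\ge t_0$, this inequality forces $p\equiv0$. We have shown that
\begin{equation}\label{crit}
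Q(y)<h_y\ \text{ for all large }|y|\quad\Longrightarrow\quad\text{uniqueness}.
\end{equation}
By (\ref{Q}), any $H_+>C_q$ will do. \fin

\pf{Proof of Theorem \ref{thm2}, upper bound}
Let $H>\kappa m$ and $\eps>0$. Choose $L$ with
$\gamma^0_{B_L}(\si_0|+)<m+\eps$. Since $h_x\to0$, there is $L'\geq 1$ such that
$\gamma^h_{x+B_L}(\si_x|+)\le m+\eps$ for $|x|\ge L'$. By monotonicity in the
volume, $m_{B_t}(x)\le m+\eps$ whenever $L'\le|x|\le t-L$.

The remaining pairs $(x,t)$ contribute $o(|y|^{-s})$ to $Q(y)$. Those with
$|x|<L'$ give $O(|y|^{q-\alpha})$. Those with $|x|\geq L'$ and $|x|<t<|x|+L$
give at most
$$
qL\,|y|^q\sum_{1\le|x|<|y|}J_{xy}|x|^{-q-1}=O(|y|^{-1})+O(|y|^{q-\alpha}),
$$
where we split the sum at $|x|=|y|/2$ and used $q+1>d$.

Next, $|y|^s\bar Q(y)$ is a Riemann sum. As $|y|\to\infty$ it tends to
$$
\kappa(q)=\int_{\mathbb B}\frac{|v|^{-q}-1}{|v-e|^{\alpha}}\,dv
=\int_0^1q\,t^{-q-1}R(t)\,dt,\qquad
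R(t)=\int_{|v|<t}\frac{dv}{|v-e|^{\alpha}},
$$
where $e$ is any unit vector. The singularities at $0$ and $e$ are integrable
powers, because $q<d$ and $s<1$. It follows that
$\limsup|y|^sQ(y)\le m\,\kappa(q)$.

Finally, let $\omega_d$ be the area of the unit sphere. In polar coordinates for
$w$, the numerator of (\ref{kappa}) equals
$$
\omega_d\int_1^\infty\varrho^{\,d-1-s}R(1/\varrho)\,d\varrho
=\omega_d\int_0^1t^{-(d-s)-1}R(t)\,dt ,
$$
and the denominator equals $\omega_d/(d-s)$. So $\kappa=\kappa(d-s)$. For $q$
close enough to $d-s$ we have $m\,\kappa(q)<H$, and (\ref{crit}) applies. \fin

\subsection{Coexistence: from One Annulus to the Next}

From now on $\bar s<d$ and $\beta>\beta_c$. Then $a_r=o(r^d)$, and $a_r$ grows
at least like a positive power of $r$. For $u>0$ consider the increasing event
$$
E_r(u)=\Big\{\si:\ \sum_{x\in\La_r}(\si_x+m)\ge u|\La_r|\Big\}.
$$
The next lemma reduces coexistence to an estimate at a single scale, with a
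boundary condition typical of the {\em zero-field} $-$-phase. The choice of a
good radius in its proof is in the spirit of the minimal section argument used
in the Wulff construction \cite{Bod}.

\begin{lemma}\label{transport}:
There is $C_0=C_0(J,\beta)$ with the following property. Suppose that for some
$u\in(0,2^{-d-3}m)$ and for $\mu^-$-a.e.\ $\xi$,
\begin{equation}\label{hyp}
\gamma^h_{\La_r}\big(E_r(u)\,|\,\xi\big)\le e^{-C_0ua_r}
\end{equation}
holds for all large $r$. Then $\mu_h^-\ne\mu_h^+$.
\end{lemma}

\pf{Proof of Lemma \ref{transport}}
Let $\mu_N$ be the $-$-measure for the field $h{\bf 1}_{\La_N}$. It has a
bounded increasing density with respect to $\mu^-$. So there is a coupling
$\Prob$ of $\si\sim\mu_N$ and $\xi\sim\mu^-$ with $\si\ge\xi$. Put
$\eps=2^{d+1}u$ and
$$
X_j=\frac1{|\La_{2^j}|}\sum_{x\in\La_{2^j}}(\si_x-\xi_x),\qquad
\Delta_r(\si,\xi)=\sum_{x\in\La_r}\sum_{y\notin\La_r}J_{xy}|\si_y-\xi_y| .
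$$
By the ergodic theorem and $\mu_N\ll\mu^-$, we have $X_j\to0$ almost surely.

\smallskip
{\em A good radius.} We claim that there is $C_1=C_1(J)$ such that
\begin{equation}\label{radius}
X_i\le\eps\ \text{ for all }i>j\quad\Longrightarrow\quad
\Delta_r<C_1\eps a_r\ \text{ for some }r\in[2^j,2^{j+1}).
\end{equation}
To see this, put $n=2^j$ and average $\Delta_r$ over the $n$ integers in
$[n,2n)$. Two sites $x,y$ are separated by $\La_r$ for at most $|x-y|$ values of
$r$. So each $y$ has an average coefficient at most $b(n)$, and the sites of
$\La_{4n}$ contribute at most $\eps|\La_{4n}|\,b(n)$. For $i\ge2$, the sites of
$\La_{2^{i+1}n}\setminus\La_{2^in}$ contribute at most
$Cn^d(2^in)^{-\alpha}\eps(2^in)^d\le C2^{-is}\eps a_n$, and nothing if
$\alpha=\infty$. Summing over $i$ and using $a_n\le a_r$ proves (\ref{radius}).

\smallskip
{\em One step inwards.} Let $\mathcal G_r$ be the set of $\xi$ for which
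(\ref{hyp}) holds at radius $r$. Let $\mathcal N_r$ be the set of $\si$ such
that $\Delta_r(\si,\xi')<C_1\eps a_r$ for some $\xi'\in\mathcal G_r$. This set
is open and depends only on the spins outside $\La_r$. Choose
$C_0=2^{d+2}\beta C_1+1$. The DLR equation, monotonicity in the field and the
energy estimate give, uniformly in $N$,
$$
\mu_N\big(\mathcal N_r\cap E_r(u)\big)\le e^{2\beta C_1\eps a_r-C_0ua_r}
=e^{-ua_r}.
$$

{\em Induction.} The last bound is summable in $r$. Together with the hypothesis
and the ergodic theorem for $\mu^-$, it provides $j_0$, independent of $N$, such
that the following holds with probability at least $1-\eps$. For all
$r\ge2^{j_0}$,
$$
\xi\in\mathcal G_r,\qquad\sum_{x\in\La_r}(\xi_x+m)\ge-u|\La_r|,\qquad
\si\notin\mathcal N_r\cap E_r(u).
$$
On this event, let $j\ge j_0$ and suppose that $X_i\le\eps$ for all $i>j$. For
the radius $r$ given by (\ref{radius}) we have $\si\in\mathcal N_r$, hence
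$\si\notin E_r(u)$. Then
$\sum_{x\in\La_r}(\si_x-\xi_x)\le2u|\La_r|\le\eps|\La_{2^j}|$, and since
$\si\ge\xi$ we get $X_j\le\eps$. As $X_i\to0$, downward induction yields
$X_{j_0}\le\eps$.

Thus $\E[X_{j_0}]\le3\eps<m$. The mean of $\mu_N[\si_x]$ over
$x\in\La_{2^{j_0}}$ is therefore at most $-m+3\eps<0$. Since
$\gamma^h_{\La_N}(\si_x|-)\le\mu_N[\si_x]$, the same bound holds for $\mu_h^-$,
whereas $\mu_h^+[\si_x]\ge0$ for all $x$. \fin

\subsection{The Cost of a Droplet for All $\beta>\beta_c$}

We begin with two geometric estimates of a standard type. Put
$\Phi(v)=v\,b(v^{1/d})$. This function is non-decreasing, and $\Phi(v)/v$ is
non-increasing.

\begin{lemma}\label{geom}:
\begin{enumerate}
\item For every pseudometric $D$ on $\Z^d$, every $L\ge1$ and every $|z|\le L$,
$$
b(L)\sum_xD(x,x+z)\le C\sum_{x,y}J_{xy}D(x,y).
$$
\item For every finitely supported $\varphi\ge0$ and every finite
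$A\neq\emptyset$,
$$
b(|A|^{1/d})\sum_{x\in A}\varphi(x)\le C\sum_{x,y}J_{xy}|\varphi(x)-\varphi(y)| .
$$
\end{enumerate}
\end{lemma}

\pf{Proof of Lemma \ref{geom}}
1. The function $\rho(z)=\sum_xD(x,x+z)$ is subadditive. So
$\rho^*(\ell)=\max_{|z|\le\ell}\rho(z)$ satisfies
$\rho^*(L)\le C(L/\ell)\rho^*(\ell)$ for $1\le\ell\le L$. If $\alpha=\infty$,
take $\ell=1$. Otherwise, for $|z|\le\ell$, average
$\rho(z)\le\rho(w)+\rho(z-w)$ over $2\ell\le|w|\le3\ell$. This gives
$$
\frac{\ell^{1-s}}L\,\rho^*(L)\le C\ell^{-s}\rho^*(\ell)
\le C\sum_{\ell\le|w|\le4\ell}J(w)\rho(w).
$$
Sum over $\ell=1,2,4,\dots$ up to $L$, and use (\ref{b}).

2. By decomposing into level sets, we may take $\varphi={\bf 1}_F$ with
$F\cap A\neq\emptyset$. Since $\sum_z|F\cap(F+z)|=|F|^2$, some $z$ with
$|z|\le C|F|^{1/d}$ has $|F\cap(F+z)|\le|F|/2$. Apply item 1 with
$D(x,y)=|\varphi(x)-\varphi(y)|$. We find that
$\sum_{x,y}J_{xy}D(x,y)$ is at least
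$c\,\Phi(|F|)\ge c\,\Phi(|F\cap A|)\ge c\,|F\cap A|\,b(|A|^{1/d})$. \fin

Given an integer $k$, cut each side of $\La_r$ into $k$ intervals whose lengths
differ by at most one. This divides $\La_r$ into $k^d$ boxes. Let $\bar\si_x$ be
the average of $\si$ over the box containing $x$, and define the event of
{\em local order}
$$
\mathcal O_r=\mathcal O_r(k,\zeta)=
\Big\{\si:\ \sum_{x\in\La_r}\big|\,|\bar\si_x|-m\big|\le\zeta|\La_r|\Big\}.
$$
Let $A(\si)=\{x\in\La_r:\bar\si_x>0\}$. On $\mathcal O_r$ we have
$\sum_{x\in\La_r}(\si_x+m)\le2m|A(\si)|+\zeta|\La_r|$. Hence, if $\zeta\le u/2$,
\begin{equation}\label{big}
|A(\si)|\ge u|\La_r|/4\quad\text{on }\mathcal O_r\cap E_r(u).
\end{equation}

\begin{lemma}\label{ld}:
\begin{enumerate}
\item There is $c_\beta>0$ such that
$\mu^-(\sum_{x\in A}\si_x\ge0)\le e^{-c_\beta\Phi(|A|)}$ for every finite set $A$
with $|A|$ large enough.
\item Let $\zeta,\lambda>0$. For all large $k$, and then for all large $r$,
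$\mu^-(\mathcal O_r^c)\le e^{-\lambda a_r}$.
\end{enumerate}
\end{lemma}

The proof differentiates a ratio of partition functions with respect to $\beta$
and applies Proposition \ref{leb}.1. Lebowitz and Pfister \cite{LP} introduced
this device to prove that the surface tension is positive.

\pf{Proof of Lemma \ref{ld}}
By symmetry we may work with $\mu^+$. For $t>0$ and any finite $A$, the
Griffiths inequalities give
\begin{equation}\label{lap}
\log\mu^+\big[e^{\pm t\sum_{x\in A}\si_x}\big]\le t\,|A|\,\mu^+_{t/\beta}[\si_0].
\end{equation}
With Proposition \ref{basic}.2, it follows that for each $\eps>0$ there is
$c(\eps,\beta)>0$ with
\begin{equation}\label{vol}
\mu^+\Big(\Big|\sum_{x\in A}\si_x\Big|\ge(m+\eps)|A|\Big)\le2e^{-c(\eps,\beta)|A|}.
\end{equation}

{\em A general bound.} Let $T=\sum_XT_X\si_X$ be a local function with all
$T_X\ge0$, and put $\|T\|=\sum_XT_X$. Fix $\beta_1\in(\beta_c,\beta)$ and put
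$m_1=m(\beta_1)>0$. Take the zero-field measure in a large finite volume $V$,
with $+$-boundary condition, at inverse temperature $\beta'$. Write
$\E_{\beta'}$ for its expectation, and $\av{\cdot}$, $\av{\cdot}'$ for its
normalised tilts by $e^{T}$ and $e^{-T}$. Set
$$
G(\beta')=\log\E_{\beta'}[e^T]-\log\E_{\beta'}[e^{-T}].
$$
Then $0\le G\le2\|T\|$, and by Proposition \ref{leb}.1,
$$
\frac{dG}{d\beta'}=\sum_{\{x,y\}}J_{xy}
\big(\av{\si_x\si_y}-\av{\si_x\si_y}'\big)\ge0 .
$$
Fix $\beta'\in[\beta_1,\beta]$ at which this derivative is at most
$2\|T\|/(\beta-\beta_1)$. For $|X|\le2$ we have $\av{\si_X}\ge m_1^{|X|}$. Put
$\psi(X)=\av{\si_X}'/\av{\si_X}\in[-1,1]$, so that
\begin{equation}\label{psi}
\av{\si_X}'\ge m_1^{|X|}-(1-\psi(X)).
\end{equation}
Define the pseudometric
$D(x,y)=\sup_{|X|\le1}|\psi(X\triangle\{x\})-\psi(X\triangle\{y\})|$.
Proposition \ref{leb}.1, with $A=\{x,y\}$ and $B=X\triangle\{x\}$, gives
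$m_1^4D(x,y)\le\av{\si_x\si_y}-\av{\si_x\si_y}'$. Hence
\begin{equation}\label{D}
\sum_{x,y}J_{xy}D(x,y)\le C_2\|T\|,\qquad C_2=\frac4{m_1^4(\beta-\beta_1)} .
\end{equation}
Finally, $G(\beta)\ge G(\beta')\ge2\av{T}'$, by convexity of
$t\mapsto\log\E_{\beta'}[e^{tT}]$. That is,
\begin{equation}\label{tilt}
\log\E_\beta[e^{-T}]\le\log\E_\beta[e^{T}]-2\av{T}' .
\end{equation}
Our lower bounds on $\av T'$ will not depend on $V$, so that we may afterwards
let $V\uparrow\Z^d$ and replace $\E_\beta$ by $\mu^+$.

\smallskip
{\em Item 1.} By Proposition \ref{basic}.3, choose $\beta_1$ with
$m_1\ge0.9\,m$. Take $T=t\sum_{x\in A}\si_x$ with $t=\theta\,b(|A|^{1/d})$, so
that $\|T\|=\theta\,\Phi(|A|)$. The function $\varphi(x)=1-\psi(\{x\})$ is
non-negative, vanishes outside $V$, and satisfies
$|\varphi(x)-\varphi(y)|\le D(x,y)$. By Lemma \ref{geom}.2 and (\ref{D}),
$\sum_{x\in A}\varphi(x)\le CC_2\theta|A|$. Fix $\theta$ with
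$CC_2\theta=0.1\,m$. Then $\av T'\ge0.8\,m\|T\|$, by (\ref{psi}). For large
$|A|$ the number $t$ is small, and (\ref{lap}) gives
$\log\mu^+[e^T]\le1.1\,m\|T\|$. So (\ref{tilt}) yields
$$
\mu^+(T\le0)\le\mu^+[e^{-T}]\le e^{-m\theta\Phi(|A|)/2}.
$$

{\em Item 2.} Let $\eps=\zeta m/9$, choose $\beta_1$ with $m_1^2\ge m^2-\eps$,
and put $\theta=2\lambda/\eps$. With $B$ running over the boxes, take
$$
T=\theta\,b(r)\sum_{x\in\La_r}\bar\si_x^2
=\theta\,b(r)\sum_B\frac1{|B|}\sum_{x,y\in B}\si_x\si_y,\qquad\|T\|=\theta a_r .
$$
For large $r$, the boxes have diameter at most $L=2dr/k$ and volume at least
$cL^d$. Also $1-\psi(\{x\}\triangle\{y\})\le D(x,y)$. By Lemma \ref{geom}.1,
(\ref{D}) and (\ref{scale}),
$$
\sum_B\frac1{|B|}\sum_{x,y\in B}D(x,y)\le\frac{CC_2\theta a_r}{b(L)}
\le CC_2\theta\,k^{-\bar s}|\La_r|\le\eps|\La_r|
$$
if $k$, and then $r$, are large. So $\av T'\ge(m^2-2\eps)\theta a_r$, by
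(\ref{psi}). Applying (\ref{vol}) to each box and using $a_r=o(r^d)$, we get
$\log\mu^+[e^T]\le(m^2+\eps)\theta a_r$ for large $r$. Hence
$\log\mu^+[e^{-T}]\le-(m^2-5\eps)\theta a_r$, and
$$
\mu^+\Big(\sum_{x\in\La_r}\bar\si_x^2\le(m^2-6\eps)|\La_r|\Big)
\le e^{-\eps\theta a_r}=e^{-2\lambda a_r}.
$$
By (\ref{vol}) again, $|\bar\si_x|\le m+\eps$ for all $x$, outside an event of
probability at most $e^{-2\lambda a_r}$. When this holds,
$\big||\bar\si_x|-m\big|\le(m^2-\bar\si_x^2+3\eps)/m$. So $\mathcal O_r$ occurs
outside the two exceptional events. \fin

\pf{Proof of Theorem \ref{thm1}.2}
By (\ref{scale}), $\Phi(u|\La_r|/4)\ge c\,u^{1-\bar s/d}a_r$ for large $r$. Fix
$u<2^{-d-3}m$ so small that $c_\beta\,c\,u^{1-\bar s/d}\ge4C_0u$. Fix $k$ from
Lemma \ref{ld}.2, with $\zeta=u/2$ and $\lambda=4C_0u$. The set $A(\si)$ takes at
most $2^{k^d}$ values. So (\ref{big}) and Lemma \ref{ld} give, for large $r$,
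$$
\mu^-(E_r(u))\le(1+2^{k^d})\,e^{-4C_0ua_r}\le e^{-3C_0ua_r}.
$$
By Markov's inequality and the Borel-Cantelli lemma, $\mu^-$-a.e.\ $\xi$
satisfies $\gamma^0_{\La_r}(E_r(u)|\xi)\le e^{-2C_0ua_r}$ for all large $r$.
Switching on the field multiplies this probability by at most
$\exp(2\beta\sum_{x\in\La_r}h_x)$. Since $\bar s<d$, we have
$\sum_{x\in\La_r}h_x\le CH_-a_r+O(1)$. So (\ref{hyp}) holds if $H_-$ is small
enough, and Lemma \ref{transport} applies. \fin

\subsection{Coexistence up to the Critical Amplitude}

\pf{Proof of Theorem \ref{thm2}, lower bound}
Let $H<\kappa m$. Here $s<1$ and $a_r\asymp r^{d-s}$. We verify (\ref{hyp}) by
treating the longest bonds as a Kac potential, in the manner of Lebowitz and
Penrose \cite{LPen}.

\smallskip
{\em Splitting the interaction.} For $\eta\in(0,1)$ let
$K(v)=\min(|v|^{-\alpha},\eta^{-\alpha})$. Let $\nu$ be the zero-field Ising
measure on $\La_r$, with free boundary condition and with the non-negative
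couplings $J(z)-r^{-\alpha}K(z/r)$. Then $\gamma^h_{\La_r}(\cdot|\xi)$ is
proportional to $e^{\beta W}\nu$, where
$$
W(\si)=\sum_{\{x,y\}\subset\La_r}r^{-\alpha}K\Big(\frac{x-y}r\Big)\si_x\si_y
+\sum_{x\in\La_r}\Big(h_x+\sum_{y\notin\La_r}J_{xy}\xi_y\Big)\si_x .
$$
We identify a function $M$ on the lattice with the step function
$v\mapsto M_{\lceil rv\rceil}$, so that $\La_r$ corresponds to $I=(-1,1]^d$. Put
$g(v)=\int_{I^c}|v-w|^{-\alpha}dw$ and
$$
\mathcal W(M)=\frac12\int_I\int_IK(v-w)M(v)M(w)\,dv\,dw
+\int_I\big(H|v|^{-s}-m\,g(v)\big)M(v)\,dv .
$$
By the ergodic theorem, for $\mu^-$-a.e.\ $\xi$ the rescaled $\xi$ tends to the
constant $-m$, weak-$*$ in $L^\infty(\R^d)$. Fix such a $\xi$. Then
$r^s\sum_{y\notin\La_r}J_{\lceil rv\rceil y}\,\xi_y\to-m\,g(v)$ at interior points
$v$ of $I$. These functions are dominated by $C\,{\rm dist}(v,I^c)^{-s}$, which
is integrable. Therefore, uniformly in $\si$,
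\begin{equation}\label{cont}
W(\si)=r^{d-s}\big(\mathcal W(\si)+o(1)\big).
\end{equation}
The kernel $K$ is bounded and uniformly continuous, and the coefficient of the
linear term is $L^1$-close to a continuous function. So for each $\eps>0$ there
is $\zeta_0>0$ such that, for large $k$ and then large $r$, every
$M:\La_r\to[-1,1]$ satisfies
\begin{equation}\label{approx}
\sum_{x\in\La_r}|\bar\si_x-M_x|\le\zeta_0|\La_r|\quad\Longrightarrow\quad
|\mathcal W(\si)-\mathcal W(M)|\le\eps .
\end{equation}

{\em The energy of a droplet.} For $F\subset I$ let $M_F=m(2\cdot{\bf 1}_F-1)$.
Since $K(v)\le|v|^{-\alpha}$,
$$
\mathcal W(M_F)-\mathcal W(-m)\le-2m^2\int_F\int_{\R^d\setminus F}K(v-w)\,dw\,dv
+2mH\int_F|v|^{-s}dv .
$$
The functions $K$ and $|v|^{-s}$ are radial and non-increasing, and $K$ is
integrable. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, the
right-hand side does not decrease when $F$ is replaced by the centred ball $F^*$
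of the same volume. For this ball, replacing $K$ by $|\cdot|^{-\alpha}$ changes
the double integral by at most $C\int_{|z|<\eta}|z|^{1-\alpha}dz\le C\eta^{1-s}$.
By (\ref{kappa}) and scaling,
\begin{align}
\mathcal W(M_F)-\mathcal W(-m)
&\le-2m(\kappa m-H)\int_{F^*}|v|^{-s}dv+C\eta^{1-s}\nonumber\\
&=-c_1|F|^{1-s/d}+C\eta^{1-s},\label{drop}
\end{align}
where $c_1>0$ does not depend on $\eta$.

\smallskip
{\em Choice of the constants.} Put $\tau=c_1(u/4)^{1-s/d}$, and fix
$u<2^{-d-3}m$ so small that $\beta\tau r^{d-s}\ge4C_0ua_r$ for all $r$. Next
fix $\eta$ and $\eps$ with $C\eta^{1-s}+2\eps\le\tau/4$. Then fix
$\zeta\le u/2$ with $\sqrt\zeta<m$ and $9\sqrt\zeta\le\zeta_0$.

By the energy estimate, both $\nu$ and $\gamma^h_{\La_r}(\cdot|\xi)$ are at most
$e^{C'a_r}$ times the marginal of $\mu^-$ on $\La_r$, where $C'$ does not depend
on $r$ or $k$. By Lemma \ref{ld}.2 we can fix $k$ so large that (\ref{approx})
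holds and, for large $r$,
\begin{equation}\label{order}
\nu(\mathcal O_r^c)\le e^{-2C_0ua_r},\qquad
\gamma^h_{\La_r}(\mathcal O_r^c|\xi)\le e^{-2C_0ua_r}.
\end{equation}

{\em The partition function.} Call a box {\em regular} if its average $\bar\si$
satisfies $\nu(|\bar\si|\ge m-\sqrt\zeta)\ge1/2$. By (\ref{order}), the
$\nu$-mean of $\sum_x\big||\bar\si_x|-m\big|$ is at most $2\zeta|\La_r|$ for
large $r$. So the other boxes have total volume at most $4\sqrt\zeta|\La_r|$.

The measure $\nu$ is invariant under the global spin flip, so in a regular box
$\bar\si<0$ with probability at least $1/4$. By FKG, this happens in all regular
boxes at once with probability at least $4^{-k^d}$. If $\mathcal O_r$ occurs as
well, then $\sum_x|\bar\si_x+m|\le9\sqrt\zeta|\La_r|$. From (\ref{cont}),
(\ref{approx}) and (\ref{order}) we conclude that
$$
\nu[e^{\beta W}]\ge\exp\big(\beta r^{d-s}(\mathcal W(-m)-\eps-o(1))\big).
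$$

{\em Conclusion.} Let $\si\in\mathcal O_r\cap E_r(u)$, and let $F\subset I$
correspond to $A(\si)$. Then $|F|\ge u/4$ by (\ref{big}), and (\ref{approx})
applies to $M=M_F$. With (\ref{cont}) and (\ref{drop}),
$$
W(\si)\le r^{d-s}\big(\mathcal W(-m)-\tau+C\eta^{1-s}+\eps+o(1)\big).
$$
Dividing by the partition function, we obtain for large $r$
$$
\gamma^h_{\La_r}\big(\mathcal O_r\cap E_r(u)\,|\,\xi\big)
\le e^{-\beta\tau r^{d-s}/2}\le e^{-2C_0ua_r}.
$$
Together with (\ref{order}) this gives (\ref{hyp}), and Lemma \ref{transport}
shows that $\mu_h^-\ne\mu_h^+$. \fin

\section{Extensions, open cases and comments}

We have located the decay of the field at which the phase transition of a
Dyson-Ising model disappears, in every dimension and for every $\beta>\beta_c$.
The temperature does not affect the critical exponent, but it does affect the
critical amplitude. No contours are needed on either side.

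Lemma \ref{screen} uses neither translation invariance nor the geometry of
$\Z^d$. It holds for any ferromagnetic pair interaction on a countable set with
$\sum_yJ_{xy}<\infty$. Uniqueness in a positive inhomogeneous field follows
whenever (\ref{key}) has no solution with values in $[0,1]$ other than zero. The
idea of following the $-$-cluster of the boundary through nested boxes appears
in \cite{BCCP}, for nearest neighbours and at low temperature.

Lemma \ref{ld} gives large deviation bounds of boundary order for the
magnetisation of the zero-field phases, for all $\beta>\beta_c$. For
nearest-neighbour models such bounds are usually derived by coarse graining
\cite{Pis}. The functional behind (\ref{drop}) is the fractional perimeter,
which is also the continuum counterpart of the ground-state energy of these
models; see e.g.\ \cite{DSV}. At positive temperature it appears in our
estimates with the factor $m(\beta)^2$.

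The critical line is not artificial from the point of view of \cite{ELN}. In the
Dyson chain, a half-line of frozen $+$-spins creates at distance $x$ a field of
order $x^{1-\alpha}$, which is exactly the critical decay. Whether such a field
selects a phase is then a matter of constants, and (\ref{key}) keeps track of
them.

Three borderline questions are not settled here. We do not know what happens at
$H=H_c(\beta)$. For $\alpha>d+1$ we show that $H_c(\beta)$ is positive and
finite, but we do not identify it; we expect a formula in terms of the surface
tension. Finally, the point $d=1$, $\alpha=2$, $\delta=1$ is not covered by
Corollary \ref{cor}. There the energy of a droplet is logarithmic in its size,
and so is the entropy of its endpoints.

\end{document}
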